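\documentclass[twocolumn,aps,pre]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{The Geometric Amplitude at an Exceptional Point\\
as a Complete Test of Time Reversal Invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Under time-reversal invariance (TRI) an eigenvector of a dissipative system gathers no geometric amplitude along a closed path. Here the converse is proved for any number of modes. The effective Hamiltonian is taken to be a polynomial of arbitrary degree in two real parameters, subject to two explicit conditions on its degeneracies which hold generically both with and without TRI. If an exceptional point (EP) can be encircled, the absence of geometric amplitudes for one mode in an arbitrarily small region implies that the whole Hamiltonian is symmetric in a parameter-independent basis. A weak violation of TRI that cannot be transformed away appears in the amplitudes at first order. Under broken TRI the amplitudes of that one mode determine the Hamiltonian, including its dimension, up to its trace, a constant factor, the basis and complex conjugation. If no EP is assumed, constant pseudo-Hermiticity is the only further way to suppress the amplitude, and generalized $\cP\cT$-invariance is the only further way to suppress the phase.
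\end{abstract}

\maketitle

\section{Introduction}
\label{sec:1}
This article asks how much the geometric amplitude of a single eigenmode reveals about a dissipative system. The effective Hamiltonian $\cH$ of such a system is not Hermitian. An eigenvector carried along a closed path in parameter space may therefore change its norm in addition to acquiring Berry's phase~\cite{Berry84,GW88}. Of particular interest are paths around an exceptional point (EP)~\cite{Kato}, along which two eigenmodes are interchanged~\cite{Dembo01}. As is customary in scattering theory, time-reversal invariance (TRI) here means reciprocity, $\cH=\cH^T$.

Bittner {\it et al.}~\cite{Bittner14}, see also Ref.~\cite{Dietz11}, determined the Hamiltonian of a doublet of resonances in a microwave billiard as a function of two parameters $s$ and $\delta$. They showed analytically that the doublet gathers no geometric amplitude if TRI holds. With TRI broken by a ferrite, they found such an amplitude along a double loop around an EP. Thus TRI violation is necessary for the effect, and it produced the effect in the case that was measured. Whether it must do so was not settled.

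Mailybaev, Kirillov and Seyranian~\cite{MKS05} had shown that two identical turns around an EP yield the phase $\pi$ for symmetric Hamiltonians of any dimension, and they had calculated the leading correction for nonsymmetric ones. A general description in terms of holonomies is given in Refs.~\cite{MM08,Pap22}. Geometric amplification has since been observed in real time~\cite{Singhal23,Lane25,Barge26}, and its theory has been extended to transitions between levels~\cite{Frieson26}. Closest to the present work is that of Ozawa and Schomerus~\cite{OS25}. They expressed the absence of amplification on contractible loops through the Berry curvature and listed sufficient conditions for it, notably reciprocity and a constant Hermitian matrix that maps right onto left eigenvectors. In the Supplemental Material of Ref.~\cite{Shen18} a vanishing curvature is taken to indicate a symmetric Hamiltonian. Without further hypotheses that inference fails, see Sec.~\ref{sec:6.4}. We are not aware of an earlier proof that any of these symmetries is necessary.

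We give such a proof for $N$ modes with a polynomial dependence on two parameters, under two generic conditions on the degeneracies. If an EP can be encircled, there are only two possibilities. Either $\cH$ is symmetric in a fixed basis, or \emph{every} mode gathers geometric amplitudes in \emph{every} region of the parameter plane. In the second case the amplitudes of one mode in one region determine $\cH$ up to transformations that cannot affect them. No knowledge of the eigenvalues, of the geometric phases or of $N$ is needed. We also show that, within this class, the list of Ref.~\cite{OS25} is complete.

The proofs continue the parameters to complex values. They borrow an idea from the theory of determinantal representations, where a polynomial matrix is recovered from its characteristic polynomial and the global bundle of its eigenvectors~\cite{Vinnikov89,Beauville00}. The new step is to show that local geometric amplitudes already fix both of these objects.

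Section~\ref{sec:2} collects the properties of parallel transport that we need. Section~\ref{sec:3} defines the class of Hamiltonians and treats their eigenvalues, and Sec.~\ref{sec:4} describes the eigenvectors close to a degeneracy. In Sec.~\ref{sec:5} the Hamiltonian is recovered from the curvature of one mode. The main results, labeled (I) to (III), follow in Sec.~\ref{sec:6}. In Sec.~\ref{sec:7} the assumption of an EP is dropped, which leads to result (IV).

\section{Aspects of parallel transport}
\label{sec:2}
We consider $N\times N$ matrices
\begin{equation}
\cH(s,\delta)=\sum_{j+k\le m}s^j\delta^k\,\cH_{jk}
\label{eq:H}
\end{equation}
with $N\ge2$ and $m\ge1$. A multiple of the unit matrix has no influence on the eigenvectors, so $\cH$ is always taken traceless. The families $\cH^T$, $\cH^*$ and $\cH^\dagger$ are defined by applying the respective operation to the coefficients $\cH_{jk}$. Similarly, for an analytic function $u$ we write $u^*(s,\delta)=[u(s^*,\delta^*)]^*$.

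Let $E$ be a simple eigenvalue with right and left eigenvectors $\vec r$ and $\vec l$, i.e., $\cH\vec r=E\vec r$ and $\cH^T\vec l=E\vec l$. The dot product involves no complex conjugation. With
\begin{equation}
P=\frac{\vec r\;\vec l^{\;T}}{\vec l\cdot\vec r}\,,\qquad
A=\frac{\vec l\cdot\dd\vec r}{\vec l\cdot\vec r}
\label{eq:A}
\end{equation}
the parallel transported eigenvector is $\vec\psi=\exp(-\int A)\,\vec r$~\cite{GW88}. It obeys $\dd\vec\psi=(\dd P)\vec\psi$. Along a path on which the parameters, $E$ and $\vec r$ return to their initial values, $\vec\psi$ is multiplied by
\begin{equation}
g=\exp\Big(-\oint A\Big).
\label{eq:g}
\end{equation}
We call $|g|$ the geometric amplitude and say that it is absent if $|g|=1$. In the notation of Ref.~\cite{Bittner14} it equals $|e^{i\gamma}|$.

The curvature $\Omega$ is defined by $\dd A=\Omega\,\dd s\wedge\dd\delta$, or equivalently
\begin{equation}
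\Omega=\mathrm{Tr}\,\big(P\,[\partial_sP,\partial_\delta P]\big).
\label{eq:Omega}
\end{equation}
By a \emph{patch} we mean an open disk of the real parameter plane, however small, that is free of degeneracies. For loops in a patch Stokes' theorem gives
\begin{equation}
\ln|g|=-\iint\re\Omega\;\dd s\,\dd\delta\,.
\label{eq:Stokes}
\end{equation}
Knowing the amplitudes of a mode on a patch is therefore the same as knowing $\re\Omega$ there~\cite{OS25}.

Equation~(\ref{eq:Omega}) shows how the eigenvalue and the curvature of a mode transform,
\begin{equation}
\begin{array}{lcl}
\cH\to\alpha T\cH T^{-1}&:&(E,\Omega)\to(\alpha E,\Omega),\\
\cH\to\cH^T&:&(E,\Omega)\to(E,-\Omega),\\
\cH\to\cH^*&:&(E,\Omega)\to(E^*,\Omega^*),\\
\cH\to\cH^\dagger&:&(E,\Omega)\to(E^*,-\Omega^*).
\end{array}
\label{eq:rules}
\end{equation}
Here $\alpha\neq0$ is a constant and $T$ a constant invertible matrix. Furthermore, if $R$ is the matrix of all right eigenvectors, then $\sum_kA_k=\mathrm{Tr}(R^{-1}\dd R)=\dd\ln\det R$, whence
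\begin{equation}
\sum_{k=1}^N\Omega_k=0\,.
\label{eq:sum}
\end{equation}

We say that $\cH$ has \emph{TRI in a fixed basis} if $M\cH M^{-1}$ is symmetric for all $(s,\delta)$ with one constant matrix $M$, not necessarily unitary. Since $g$ is unaffected by $M$, this is the most that geometric factors can establish. In such a basis $\vec l=\vec r$ and $A=\frac12\dd\ln(\vec r\cdot\vec r\,)$. This gives the known result that $\Omega=0$ and $g=\pm1$ on all closed paths~\cite{MKS05}.

\section{The eigenvalues of $\cH$ for complex parameters}
\label{sec:3}
We now admit complex and infinite parameters. With $x=(x_0,x_1,x_2)$ the matrix $\cH(x)=x_0^m\,\cH(x_1/x_0,x_2/x_0)$ is homogeneous of degree $m$. Its eigenvectors depend only on the point of the projective plane $\CP^2$ that $x\ne0$ represents. The \emph{spectral surface} $X$ consists of the solutions of
\begin{equation}
\det\big(E-\cH(x)\big)=0,\qquad x\neq0,
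\label{eq:X}
\end{equation}
where $(x,E)$ is identified with $(cx,c^mE)$ for $c\ne0$. It is compact and covers $\CP^2$ with $N$ sheets. Local calculations are done in one of the charts $x_j=1$. The sheets meet above the zeros of the discriminant
\begin{equation}
\Delta(x)=\prod_{j<k}(E_j-E_k)^2,
\end{equation}
a homogeneous polynomial of degree $mN(N-1)$. The part of $X$ where $E$ is a simple eigenvalue is denoted by $X_0$.

\subsection{Regular Hamiltonians}
\label{sec:3.1}
Near a point of $X$ where $E$ is a double root of Eq.~(\ref{eq:X}), the projector onto the pair of modes is holomorphic~\cite{Kato}. Hence there is a holomorphic change of basis $S(x)$ with
\begin{equation}
S^{-1}\cH S=(e+\vec h\cdot\vec\sigma)\oplus\cH_{\rm rest}\,,
\label{eq:block}
\end{equation}
where $\vec\sigma$ is the vector of Pauli matrices. Locally $X$ is given by
\begin{equation}
w^2=D(x),\qquad w=E-e,\qquad D=\vec h^{\,2}.
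\label{eq:w}
\end{equation}
The functions $e$ and $D$ are fixed by the eigenvalues alone. We call the point a \emph{simple EP} if $\dd D\neq0$. We call it a \emph{conical diabolical point} (DP) if $\vec h=0$ and the Hessian of $D$ is nonsingular.

The Hamiltonian is called \emph{regular} if
\begin{itemize}
\item[(R1)] $\Delta(x)$ is nonzero and has no repeated factor, and
\item[(R2)] every singular point of $X$, i.e., every point at which all first derivatives of the determinant in Eq.~(\ref{eq:X}) vanish, is a conical DP.
\end{itemize}
Regularity is preserved by the transformations~(\ref{eq:rules}).

By (R1) there are only finitely many points of $\CP^2$ with $\Delta=\dd\Delta=0$. We call them \emph{special}. A root of multiplicity three or more, or two double roots, make $\Delta$ vanish at least to second order. Above every nonspecial zero of $\Delta$ there are therefore one simple EP and $N-2$ simple eigenvalues. EPs of higher order are allowed above the special points.

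\subsection{Regularity is generic and stable}
\label{sec:3.2}
We show that almost all families~(\ref{eq:H}) are regular, that almost all symmetric ones are, and that regularity survives small changes of the coefficients. In particular, the results below cover every sufficiently weak violation of TRI, of degree at most $m$, in a generic reciprocal system.

Condition (R1) fails on a closed algebraic set of coefficients, so one symmetric example that satisfies it is enough. Take the diagonal elements to be generic polynomials $q_j(s)$ of degree $m$ with sum zero, and let all other elements equal a small $\varepsilon$. For $\varepsilon=0$ there are $mN(N-1)/2$ distinct linear crossings. A crossing of $q_j$ and $q_k$ at $s_0$ splits into two zeros of $\Delta$ at $s-s_0=\pm2i\varepsilon/(q_j'-q_k')+O(\varepsilon^2)$. Thus $\Delta$ has as many distinct zeros on the line $\delta=0$ as its degree, and it has no repeated factor.

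For (R2) consider, in each chart, the map $(x,E)\mapsto E-\cH(x)$ from $\CC^3$ into the space of all matrices, or of all symmetric ones. Varying $E$ and the constant term of $\cH$ moves the image in every direction. By Sard's theorem the map is thus, for almost all $\cH$, transversal to any given finite set of submanifolds. Transversality to the matrices of rank $N-1$ makes $X$ smooth at the corresponding points. Among all matrices, those of lower rank have codimension four and are missed.

Among symmetric matrices, those of rank at most $N-2$ form an irreducible variety of codimension three. Its proper subvariety on which the eigenvalue zero is at least threefold is missed. At the remaining points the kernel has a basis, forming an $N\times2$ matrix $Z$, with $Z^TZ=1$. Transversality means that $Z^T(\dd E-\dd\cH)Z=\dd w-\dd\vec h\cdot\vec\sigma$ runs through all symmetric $2\times2$ matrices. Then $h_1$ and $h_3$ are local coordinates and $\dd h_2=0$, so the point is a conical DP.

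Finally, let a regular $\cH$ be slightly perturbed. By compactness, singular points can only appear close to the original DPs. There we may choose the basis and the coordinates such that $\vec h=(u,\chi(u,v),v)$, with $\chi$ and its gradient small. A singular point obeys $u=-\chi\chi_u$, $v=-\chi\chi_v$ and
\begin{equation}
0=D=\chi^2\,(1+\chi_u^2+\chi_v^2).
\end{equation}
Hence $\vec h=0$. The Hessian of $D$ is close to twice the unit matrix, and the point is again a conical DP.

\subsection{The topology of the spectral surface}
\label{sec:3.3}
Three properties of $X$ are needed. From now on $\cH$ is regular.

(a) \emph{$X$ is connected and simply connected.} By the Lefschetz theorem every algebraic surface in $\CP^3$, singular or not, has these properties (Theorem 7.4 of Ref.~\cite{Milnor}, applied to a Veronese embedding of $\CP^3$). This holds in particular for the surface $\det(z^m-\cH(x))=0$. Our $X$ is its quotient by $z\to e^{2\pi i/m}z$, and the points with $z=0$ are fixed. Paths can be lifted from the quotient by a finite group (Sec.~II.6 of Ref.~\cite{Bredon}). A loop in $X$ based at a fixed point therefore lifts to a closed loop, which is contractible.

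(b) \emph{A connected open part of $X$ stays connected when a complex curve is removed.} This is standard at smooth points. At a conical DP the Morse lemma provides coordinates with $D=u^2+v^2$. The cone $w^2=u^2+v^2$ is parameterized by
\begin{equation}
u=z_1^2-z_2^2,\quad v=2z_1z_2,\quad w=z_1^2+z_2^2,
\label{eq:cone}
\end{equation}
with $(z_1,z_2)$ and $-(z_1,z_2)$ identified. A punctured neighborhood of the DP is thus a connected manifold, which proves (b). Its fundamental group is $\mathbb{Z}_2$ and is generated by the loop
\begin{equation}
(u,v,w)=\varepsilon\,(\cos\phi,\sin\phi,1),\qquad0\le\phi\le2\pi,
\label{eq:loop}
\end{equation}
along which $(z_1,z_2)$ changes sign.

(c) \emph{Loops in the complex $(s,\delta)$ space produce all permutations of the $N$ modes.} By (b) any mode can be carried into any other. The fundamental group of the complement of the curve $\Delta=0$ in $\CC^2$ is generated by loops that encircle the curve once at a nonspecial point. Each of them interchanges two modes. A transitive group generated by transpositions is the full symmetric group $S_N$. The loops may be deformed so as to avoid any further algebraic curve.

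\section{The eigenvectors of $\cH$ at an EP and at a DP}
\label{sec:4}
\subsection{The neighborhood of a simple EP}
\label{sec:4.1}
At a simple EP we complete $D$ to a pair of coordinates $(D,y)$ of the parameter space. Then $(w,y)$ are coordinates on $X$. Since $\dd D\ne0$, we have $\vec h\neq0$, and the basis can be chosen such that
\begin{equation}
\vec h\cdot\vec\sigma=\begin{pmatrix}a&b\\c&-a\end{pmatrix},\qquad b\neq0.
\end{equation}
The eigenvectors
\begin{equation}
\begin{split}
\vec r&=S\,(b,\,w-a,\,0,\dots,0)^T,\\
\vec l&=(S^{-1})^T(w+a,\,b,\,0,\dots,0)^T
\end{split}
\label{eq:rl}
\end{equation}
are holomorphic in $(w,y)$, and $\vec l\cdot\vec r=2bw$. We insert them into Eq.~(\ref{eq:A}) and replace $w^2$ by $D$. This gives
\begin{equation}
A=\frac{\dd w}{2w}+\frac{\omega_1}{w}+\omega_0\,,
\label{eq:AEP}
\end{equation}
where $\omega_0$ and $\omega_1$ are holomorphic one-forms in $(D,y)$. An equivalent decomposition is found in Ref.~\cite{MKS05}.

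Two consequences will be used. First,
\begin{equation}
\dd\Big(\frac{\omega_1}{w}+\omega_0\Big)=0\ \Rightarrow\
\frac{\omega_1}{w}\ \text{is holomorphic in }(w,y),
\label{eq:closed}
\end{equation}
for any two such forms. To see this write $\omega_1=\mu\,\dd D+\nu\,\dd y$, so that $\omega_1/w=2\mu\,\dd w+(\nu/w)\,\dd y$. The only singular term of the exterior derivative is $-(\nu/w^2)\,\dd w\wedge\dd y$. Hence $\nu$ vanishes at $D=0$ and is divisible by $w^2$.

Second, if $\beta(w,y)$ is holomorphic, then
\begin{equation}
\frac{\beta(w,y)-\beta(-w,y)}{w}\ \text{ is holomorphic in }(D,y),
\label{eq:even}
\end{equation}
because it has no pole and is even in $w$. A simple pole in $w$ thus cancels in the sum over the two coalescing modes.

\subsection{The neighborhood of a conical DP}
\label{sec:4.2}
In the coordinates of Eq.~(\ref{eq:cone}) the linear part of $\vec h$ is $u\,\vec n_1+v\,\vec n_2$ with $\vec n_j\cdot\vec n_k=\delta_{jk}$. The matrices $\vec n_j\cdot\vec\sigma$ anticommute and square to unity. In a suitable constant basis they are $\sigma_3$ and $\sigma_1$. Let $\varepsilon\to0$ on the loop~(\ref{eq:loop}). Then $P$ converges uniformly, together with its derivative with respect to $\phi$, to the projector
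\begin{equation}
\tfrac12\,(1+\sigma_3\cos\phi+\sigma_1\sin\phi)\oplus0\,.
\end{equation}
For the latter the parallel transported vector is $(\cos\frac\phi2,\sin\frac\phi2,0,\dots,0)^T$. Therefore
\begin{equation}
\lim_{\varepsilon\to0}g=-1\,.
\label{eq:DP}
\end{equation}
This is the familiar sign change at a DP~\cite{Berry84}. It holds whether or not $\cH$ is symmetric.

\section{Recovering $\cH$ from the curvature of one mode}
\label{sec:5}
In this section two regular Hamiltonians $\cH$ and $\cH'$ are compared. Primed quantities refer to $\cH'$. We use two standard theorems on holomorphic functions of several variables. A locally bounded one extends across a hypersurface (Riemann), and any one extends across an analytic set of codimension two (Hartogs).

\subsection{The eigenvalues}
\label{sec:5.1}
By a \emph{mode function} of $\cH$ we mean a holomorphic function on the part of $X$ above $\{(s,\delta)\in\CC^2:\Delta\neq0\}$ whose branches $u_1,\dots,u_N$ add up to zero. By Eq.~(\ref{eq:sum}) the curvature is an example.

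\medskip\noindent
(A) \emph{Let $u$ and $u'$ be mode functions of $\cH$ and $\cH'$, and let $u_1=u_1'\not\equiv0$ on a patch. Then $N'=N$ and $m'=m$. With a suitable numbering of the other modes, $E_k'=\alpha E_k$ for all $k$, where $\alpha\ne0$ is a constant.}
\medskip

The branches of $u$ are pairwise different functions. Otherwise, by property (c), all of them would agree and hence vanish. The same holds for $u'$. The identity $u_1=u_1'$ extends to complex parameters, and we continue it along all loops that avoid $\Delta\Delta'=0$. It then matches each branch of $u$ with exactly one branch of $u'$, and conversely. Thus $N'=N$, and we number the modes such that $u_k=u_k'$. This pairing is preserved under continuation. Consequently $E'$ is a single-valued function on the part of $X$ above $x_0\Delta\Delta'\ne0$.

There we define coefficients $c_j$ by the interpolation
\begin{equation}
E_k'=\sum_{j=0}^{N-1}c_j(x)\,E_k^{\,j},\qquad k=1,\dots,N.
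\label{eq:interp}
\end{equation}
They are single-valued, holomorphic and homogeneous of degree $m'-jm$. Eigenvalues are locally bounded. Hence the $c_j$ are bounded near every $x$ with $\Delta(x)\neq0$.

Near a nonspecial zero of $\Delta$ the bounded function $E'$ is holomorphic in $(w,y)$. We write Eq.~(\ref{eq:interp}) in Newton's form, starting with the two coalescing eigenvalues. The only small denominator occurs in their divided difference $[E'(w,y)-E'(-w,y)]/(2w)$, which is bounded by Eq.~(\ref{eq:even}). So the $c_j$ are bounded there as well. The special points correspond to finitely many lines in $\CC^3$. By the theorems of Riemann and Hartogs the $c_j$ are thus entire functions of $x$.

An entire homogeneous function vanishes if its degree is negative and is constant if its degree is zero. The roles of $\cH$ and $\cH'$ can be exchanged, so we may assume $m'\le m$. Then $c_j=0$ for $j\ge2$. Summing Eq.~(\ref{eq:interp}) over $k$ gives $c_0=0$, since both matrices are traceless. Finally $c_1\not\equiv0$ because $\Delta'\not\equiv0$. Hence $m'=m$, and $c_1=\alpha$ is constant. This proves (A).

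\subsection{The eigenvectors}
\label{sec:5.2}
\noindent
(B) \emph{Let $\cH$ and $\cH'$ have the same eigenvalues for all parameters, and let $\Omega=\Omega'$ on a patch for one of these eigenvalues. Then $\cH'=T\cH T^{-1}$ with a constant matrix $T$.}
\medskip

Here the curvature may vanish. Both Hamiltonians have the same surface $X$ and the same simple EPs. By (R2) they also have the same conical DPs. The two-forms $\dd A$ and $\dd A'$ are holomorphic on $X_0$, which is connected by (a) and (b). They therefore agree on all of $X_0$. Thus $A-A'$ is closed, and
\begin{equation}
t=\exp\Big[\int(A-A')\Big]\;\frac{\vec r\,'\;\vec l^{\;T}}{\vec l\cdot\vec r}
\label{eq:t}
\end{equation}
is locally a holomorphic matrix function on $X_0$. It maps a parallel transported eigenvector of $\cH$ onto one of $\cH'$. Up to a constant factor it does not depend on the normalization of the eigenvectors. Along a closed path it is multiplied by $g'/g$.

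We first show that every point of $X$ has a neighborhood $U$ such that $t$ is single-valued on $U\cap X_0$. This is clear for points of $X_0$. Three cases remain.

(i) At a simple EP the terms $\dd w/(2w)$ of Eq.~(\ref{eq:AEP}) cancel in $A-A'$. By Eq.~(\ref{eq:closed}) the difference is holomorphic in $(w,y)$, and so is the exponential in Eq.~(\ref{eq:t}). With Eq.~(\ref{eq:rl}) we obtain
\begin{equation}
t=\beta(w,y)/w\,,
\label{eq:pole}
\end{equation}
where $\beta$ is a holomorphic matrix function.

(ii) Finitely many points above the special points are left. If such a point is smooth, it has a punctured neighborhood that is a punctured ball in $\CC^2$. By (i), $t$ can be continued along all paths in it. Since it is simply connected, $t$ is single-valued.

(iii) Otherwise the point is a conical DP, and only the loop~(\ref{eq:loop}) has to be examined. Since $A-A'$ is closed, $g'/g$ does not depend on $\varepsilon$. By Eq.~(\ref{eq:DP}) both $g$ and $g'$ tend to $-1$. Hence $g'/g=1$.

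By (b), two such local determinations of $t$ differ by a constant factor on each connected component of the overlap of their neighborhoods. So $t$ can be continued along every path in $X$. By (a) and the monodromy theorem it is single-valued on the whole of $X_0$.

We now sum over the modes,
\begin{equation}
T(x)=\sum_{k=1}^Nt(x,E_k).
\label{eq:T}
\end{equation}
This is a single-valued holomorphic function on $\CP^2$ away from $\Delta=0$. By Eqs.~(\ref{eq:even}) and (\ref{eq:pole}) it is holomorphic at the nonspecial zeros of $\Delta$, and by Hartogs' theorem also at the special ones. A holomorphic function on $\CP^2$ is constant. Where $\Delta\ne0$, the matrix $T$ maps each $\vec r_k$ onto a nonzero multiple of $\vec r_k{}'$. It is thus invertible and obeys $T\cH=\cH'T$. This proves (B).

Applying (A) to the curvatures, and then (B) to $\cH$ and $\cH'/\alpha$, we arrive at the following statement.

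\medskip\noindent
(C) \emph{If a mode of $\cH$ and a mode of $\cH'$ have the same curvature $\Omega\not\equiv0$ on a patch, then $\cH'=\alpha T\cH T^{-1}$ with constant $\alpha$ and $T$, and the two modes obey $E'=\alpha E$.}

\section{The geometric amplitude in the presence of an EP}
\label{sec:6}
We return to real parameters. We say that \emph{an EP can be encircled} if some closed path in the real plane, free of degeneracies, permutes the eigenvalues by an odd permutation. The loops of Ref.~\cite{Bittner14}, which interchange two modes, are of this kind. The assumption enters only through its consequence that
\begin{equation}
\Delta^*\ \text{is not a constant multiple of}\ \Delta\,.
\label{eq:notreal}
\end{equation}
Indeed, otherwise the phase of $\Delta$ would be constant along the path. Its square root $\prod_{j<k}(E_j-E_k)$ would return to its initial value, whereas an odd permutation changes its sign.

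It follows that for every mode function $u$
\begin{equation}
\re u_1=0\ \text{on a patch}\quad\Rightarrow\quad u\equiv0\,.
\label{eq:key}
\end{equation}
For $-u^*$ is a mode function of $\cH^*$, and $u_1=-u_1^*$ on the patch. If $u_1\not\equiv0$, statement (A) makes the eigenvalues of $\cH^*$ a constant multiple of those of $\cH$. This contradicts Eq.~(\ref{eq:notreal}).

\subsection{Test of TRI}
\label{sec:6.1}
\noindent
(I) \emph{Let $\cH$ be regular, and suppose that an EP can be encircled. If one mode gathers no geometric amplitude on the loops of one patch, then $\cH$ has TRI in a fixed basis. Conversely, in that case no mode gathers an amplitude on any closed path.}
\medskip

The converse was recalled in Sec.~\ref{sec:2}. For the direct statement, Eqs.~(\ref{eq:Stokes}) and (\ref{eq:key}) give $\Omega\equiv0$. By Eq.~(\ref{eq:rules}), $\cH$ and $\cH^T$ then have the same eigenvalues and the same curvature. Statement (B) yields
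\begin{equation}
\cH^T=T\cH T^{-1}.
\label{eq:HT}
\end{equation}
Thus $T$ maps each $\vec r_k$ onto a multiple of $\vec l_k$. It is therefore a linear combination of the matrices $\vec l_k\,\vec l_k^{\;T}$ and is symmetric. An invertible complex symmetric matrix can be written as $T=M^TM$. Equation~(\ref{eq:HT}) then says that $M\cH M^{-1}$ is symmetric, which proves (I). Note that the step from $\Omega\equiv0$ to TRI did not use the EP.

The test can equally be made with double loops around the EP. A small loop may be attached to a double loop by a path that is traversed back and forth, and the factors $g$ then multiply. Hence, unless TRI holds in a fixed basis, every neighborhood of an EP that interchanges two modes contains a double loop with $|g|\neq1$.

In an important case the basis is fixed as well. Let $\cH=\cH_{00}+s\cH_{10}+\delta\cH_{01}$, where the tuning terms $\cH_{10}$ and $\cH_{01}$ are symmetric and have no common proper invariant subspace. By Eq.~(\ref{eq:HT}), $T$ commutes with both, so it is a scalar by Schur's lemma. Under the assumptions of (I), amplitudes then occur if and only if $\cH_{00}\neq\cH_{00}^T$.

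\subsection{Weak violation of TRI}
\label{sec:6.2}
Statement (I) would still allow the amplitude to be of high order in a TRI-breaking field $B$. We show that this does not happen. Consider $\cH+BV$, where $V$ is of the form~(\ref{eq:H}). A dot denotes $\partial/\partial B$ at $B=0$.

\medskip\noindent
(II) \emph{Let $\cH$ be regular and symmetric, and suppose that an EP can be encircled. Then $\re\dot\Omega$ vanishes on a patch for one mode if and only if the antisymmetric part of $V$ equals $[K,\cH]$ with a constant matrix $K$.}
\medskip

A term $B[K,\cH]$ is the first order of a constant change of basis and does not contribute to $\dot\Omega$. Neither does a symmetric $V$. As $\dot\Omega$ is linear in $V$, the condition is sufficient, and for the converse we may take $V$ antisymmetric. Transposition then shows that $\det(E-\cH-BV)$ is even in $B$. Hence $\dot E=0$ on $X_0$, and $\dot e=\dot D=0$ in Eq.~(\ref{eq:w}).

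By Eq.~(\ref{eq:sum}), $\dot\Omega$ is a mode function. If its real part vanishes on a patch, Eq.~(\ref{eq:key}) gives $\dot\Omega\equiv0$, so $\dot A$ is closed. In place of Eq.~(\ref{eq:t}) we use
\begin{equation}
Q=\Big(\dot{\vec r}-\vec r\int\dot A\Big)\frac{\vec l^{\;T}}{\vec l\cdot\vec r}\,.
\end{equation}
Up to the addition of a constant multiple of $P$, this does not depend on the normalization of the eigenvectors.

At a simple EP the quantities $S$, $a$ and $b$ are holomorphic in $B$, and Eq.~(\ref{eq:AEP}) gives $\dot A=\dot\omega_1/w+\dot\omega_0$. By Eq.~(\ref{eq:closed}) this form is holomorphic, so $Q$ is of the type~(\ref{eq:pole}). Case (ii) of Sec.~\ref{sec:5.2} is unchanged. Along the loop~(\ref{eq:loop}) a multiple of $P$ might be added to $Q$. It must vanish, because the loop taken twice is contractible in the punctured cone.

As before, $Q$ is therefore single-valued on $X_0$, and its sum $K$ over the modes is constant. By construction $K\vec r$ differs from $\dot{\vec r}$ by a multiple of $\vec r$. Differentiating the eigenvalue equation yields
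\begin{equation}
V\vec r=(E-\cH)\,\dot{\vec r}=(E-\cH)K\vec r=[K,\cH]\,\vec r
\end{equation}
for every mode. This proves (II).

The map $V\mapsto\re\dot\Omega$ is real-linear on a space of finite dimension, and (II) identifies its kernel $\mathcal N$. All norms on the quotient by $\mathcal N$ are equivalent. For each mode and each closed disk within a patch there is thus a constant $C>0$, independent of $V$, with
\begin{equation}
\max|\re\dot\Omega|\;\ge\;C\;\mathrm{dist}(V,\mathcal N).
\label{eq:bound}
\end{equation}

\subsection{Determination of $\cH$ under violation of TRI}
\label{sec:6.3}
\noindent
(III) \emph{Let $\cH$ be regular and without TRI in any fixed basis, and suppose that an EP can be encircled. Let $\cH'$ be regular, of any dimension and degree. If a mode of $\cH'$ has the same geometric amplitudes on a patch as a mode of $\cH$, then}
\begin{equation}
\cH'=\alpha T\cH T^{-1}\quad\text{\emph{or}}\quad\cH'=\alpha T\cH^*T^{-1}
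\label{eq:III}
\end{equation}
\emph{with constant $\alpha$ and $T$.}
\medskip

By Eq.~(\ref{eq:rules}) both transformations preserve the amplitudes, so the conclusion cannot be sharpened. The assumption means that on the patch
\begin{equation}
\Omega_1+\Omega_1^*=\Omega_1'+\Omega_1'^*.
\label{eq:four}
\end{equation}
We separate the four terms by their behavior under analytic continuation. Let $\Gamma$ be the group of complex loops that start at a point of the patch and avoid the zeros of $\Delta\Delta^*\Delta'\Delta'^*$. Let $\cV$ be the linear space spanned by the functions $\Omega_1,\dots,\Omega_N$ near that point. Define $\cV^*$, $\cV'$ and $\cV'^*$ in the same way from the curvatures of $\cH^*$, $\cH'$ and $\cH'^*$. Continuation makes each space a representation of $\Gamma$.

By (I), $\cV\neq0$. By property (c) and Eq.~(\ref{eq:sum}), $\cV$ is a quotient of the irreducible $(N-1)$-dimensional standard representation of $S_N$, and hence equal to it. The same holds for $\cV^*$. Each of $\cV'$ and $\cV'^*$ is irreducible or zero.

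Transpositions act nontrivially in the standard representation. A loop around a generic point of an irreducible curve therefore acts nontrivially on $\cV$ exactly if $\Delta$ vanishes on that curve. If $\cV$ and $\cV^*$ were equivalent, $\Delta$ and $\Delta^*$ would have the same zeros in $\CC^2$. By (R1) they would be proportional, contrary to Eq.~(\ref{eq:notreal}).

So the sum $\cV\oplus\cV^*$ is direct, and its only proper nonzero invariant subspaces are $\cV$ and $\cV^*$. The left-hand side of Eq.~(\ref{eq:four}) lies in neither, and its continuations thus span the whole sum. Those of the right-hand side lie in $\cV'+\cV'^*$, which has at most two irreducible constituents. Therefore the two sums coincide, and the pair $\cV',\cV'^*$ equals the pair $\cV,\cV^*$ in some order. Comparing components in Eq.~(\ref{eq:four}) gives $\Omega_1'=\Omega_1$ or $\Omega_1'=\Omega_1^*$. Statement (C) now yields Eq.~(\ref{eq:III}).

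\subsection{Doublets and double loops}
\label{sec:6.4}
For a doublet, $\cH=\vec h\cdot\vec\sigma$, Eq.~(\ref{eq:Omega}) becomes
\begin{equation}
\Omega=\frac{i}{2E^3}\;\vec h\cdot(\partial_s\vec h\times\partial_\delta\vec h),\qquad E^2=\vec h^{\,2}.
\label{eq:doublet}
\end{equation}
If $\vec h=\vec h_{00}+s\vec h_{10}+\delta\vec h_{01}$, the triple product is the determinant of the three vectors. For linearly independent symmetric tuning terms it is a nonzero multiple of the antisymmetric matrix element $H^A_{12}$ of Ref.~\cite{Bittner14}, in agreement with (I).

Equation~(\ref{eq:doublet}) also shows that (R2) cannot be omitted. Let
\begin{equation}
\vec h=(1,\lambda,\lambda^2),\qquad\lambda=s+i\delta.
\label{eq:counter}
\end{equation}
The four simple zeros of $1+\lambda^2+\lambda^4$ are EPs that can be encircled, and (R1) holds. The two derivatives of $\vec h$ are parallel, so $\Omega\equiv0$. Yet $\cH$ has no TRI in a fixed basis, because its values span three dimensions while the traceless symmetric $2\times2$ matrices span two. Condition (R2) fails only at $x=(0,1,i)$, where $\vec h$ vanishes to second order.

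Finally we evaluate, for any $N$, a double loop composed of an inner and an outer turn, the type of path used in Ref.~\cite{Bittner14}. Suppose that $D=\rho e^{i\phi}$ can serve as a coordinate of the real plane near a simple EP. The path starts at $w=\sqrt{\rho_1}\,e^{i\phi_0/2}$. It makes one counterclockwise turn at $\rho=\rho_1$, moves radially to $\rho_2>\rho_1$, makes a second turn and returns radially.

At the EP write $\omega_1=\mu\,\dd D+\kappa\,\dd D^*$. The first term of Eq.~(\ref{eq:AEP}) integrates to $i\pi$, and $\dd D/w=2\,\dd w$ integrates to zero. In units of $e^{-3i\phi_0/2}$, the integral of $\dd D^*/w$ is $-\frac43\sqrt{\rho_1}$ on the inner turn, $\frac43\sqrt{\rho_2}$ on the outer one, and $-2(\sqrt{\rho_2}-\sqrt{\rho_1})$ on each radial segment. Hence
\begin{equation}
\ln(-g)=\tfrac83\,\kappa\,e^{-3i\phi_0/2}\big(\sqrt{\rho_2}-\sqrt{\rho_1}\big)+O(\rho_2^{3/2}).
\label{eq:sqrt}
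\end{equation}
For a doublet, comparison with Eq.~(\ref{eq:doublet}) gives $2\kappa=\vec h\cdot(\partial_{\re D}\vec h\times\partial_{\im D}\vec h)$ at the EP. If $\kappa\ne0$, unequal turns thus produce an effect that scales as the square root of their size. For two identical turns the effect is at most quadratic in the size, and it vanishes for a doublet~\cite{MKS05}.

\section{Pseudo-Hermiticity and $\cP\cT$-invariance}
\label{sec:7}
Statement (I) needs the EP, since a Hermitian family gathers no amplitude even if it violates TRI. We now determine all regular Hamiltonians for which either the amplitude or the phase is absent. Write $\hat\cH=e^{i\vartheta}\cH$ with a real constant $\vartheta$.

\medskip\noindent
(IV) \emph{Let $\cH$ be regular and without TRI in any fixed basis, and consider one mode with eigenvalue $E$ on a patch.}

\emph{(i) $|g|=1$ for all loops in the patch if and only if, for some $\vartheta$, $e^{i\vartheta}E$ is real on the patch and $\hat\cH^\dagger=\eta\hat\cH\eta^{-1}$ with a constant Hermitian matrix $\eta$.}

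\emph{(ii) $g>0$ for all loops in the patch if and only if, for some $\vartheta$, $e^{i\vartheta}E$ is real on the patch and $\hat\cH$ commutes for all real $(s,\delta)$ with a constant antilinear operator $\Theta$ obeying $\Theta^2=1$.}
\medskip

The symmetry in (i) is pseudo-Hermiticity~\cite{Mostafazadeh02}, and its sufficiency is due to Ref.~\cite{OS25}. The symmetry in (ii) is generalized $\cP\cT$-invariance~\cite{Bender02}, unbroken for the mode in question. In Ref.~\cite{Bittner14} such an operator is assigned to each point of a line separately. Here one operator serves for the whole plane.

For a real eigenvalue the two symmetries imply that $P^\dagger$, respectively $P^*$, is related to $P$ by a constant similarity transformation. By Eq.~(\ref{eq:rules}) this gives $\Omega=-\Omega^*$, respectively $\Omega=\Omega^*$. Both conditions are thus sufficient.

For the converse note that $\Omega\not\equiv0$ by Sec.~\ref{sec:6.1}. In case (i) the mode $E^*$ of $\cH^\dagger$ has the curvature $-\Omega^*=\Omega$. By (C),
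\begin{equation}
\cH^\dagger=\alpha T\cH T^{-1},\qquad E^*=\alpha E.
\end{equation}
By property (c), $E\not\equiv0$. Hence $\alpha=e^{2i\vartheta}$ with real $\vartheta$. Then $e^{i\vartheta}E$ is real and $\hat\cH^\dagger T=T\hat\cH$. Taking the adjoint shows that $T^\dagger$ obeys the same relation. So does the Hermitian matrix $\eta=\zeta T+\zeta^*T^\dagger$, which is invertible for all but finitely many phase factors $\zeta$.

In case (ii) we have $\Omega=\Omega^*$ and apply (C) to $\cH^*$. In the same way we find that $e^{i\vartheta}E$ is real and $\hat\cH^*=T\hat\cH T^{-1}$. The operator $\Theta\vec\psi=T^{-1}\vec\psi^{\,*}$ commutes with $\hat\cH$. On the patch it therefore maps $\vec r$ onto a multiple $\xi\vec r$, whence $\Theta^2\vec r=|\xi|^2\vec r$. As an eigenvalue of the constant matrix $\Theta^2$, the number $|\xi|^2$ is constant. By continuation the last equation holds for all modes. Rescaling $\Theta$ gives $\Theta^2=1$ and completes the proof.

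\section{Summary and conclusions}
\label{sec:8}
The geometric amplitude found in Ref.~\cite{Bittner14} for a doublet is a necessary consequence of TRI violation, for any number of modes, provided that the Hamiltonian is regular and an EP can be encircled. (I) The amplitude is absent for one mode on one patch exactly if TRI holds in a fixed basis. (II) A weak violation that is not a change of basis shows up at first order, with the lower bound~(\ref{eq:bound}). (III) Under violation of TRI the amplitudes of one mode fix the Hamiltonian up to the transformations~(\ref{eq:III}). If no EP is assumed, (IV) shows that pseudo-Hermiticity and generalized $\cP\cT$-invariance are the only further mechanisms that remove the amplitude and the phase, respectively.

These statements concern parallel transport. It can be evaluated from Hamiltonians measured point by point, as in Ref.~\cite{Bittner14}. In slow time evolution it is in general followed only by the least damped mode~\cite{Nenciu92}. Since any one mode and any one patch suffice, the test can be made with that mode, away from the EP, by the method of Ref.~\cite{Lane25}.

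The proofs require a polynomial dependence on the parameters and the conditions (R1) and (R2). The example~(\ref{eq:counter}) shows that (R2) cannot simply be dropped. How far (R1) can be relaxed is left open. Statement (III) establishes uniqueness for exact data, and we have not estimated how a reconstruction would respond to experimental errors.

\end{document}
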